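\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\R}{\widehat R}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE NHAN--QUY THEOREM}\\[2mm]
{\Large\bf ON ATTACHED PRIMES OF LOCAL COHOMOLOGY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

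\noindent{\bf Abstract.}\footnote{{\it Key words and phrases:} Attached primes,
local cohomology, shifted localization, Cohen--Macaulay formal fibers.\\
{\it 2020 Subject Classification:} 13D45, 13H10, 13E10.}
L. T. Nhan and P. H. Quy \cite{NQ} showed that three conditions on a Noetherian
local ring $(R,\m)$ are equivalent: $R$ is universally catenary with
Cohen--Macaulay formal fibers; the attached primes of the modules $H^i_{\m}(M)$
obey the shifted localization principle; and they behave under completion as
associated primes do. Their proof depends on a splitting theorem for local
cohomology, on special systems of parameters, and on a theorem about uniform
annihilators. We give a short proof of the full equivalence from textbook
results. The main step is an induction on $i$ which uses the powers of one
nonzerodivisor and Krull's intersection theorem.

\section{Introduction}

In what follows $(R,\m)$ is a Noetherian local ring with completion $\R$, and $M$
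is a finitely generated $R$-module. The set $\Ass_RM$ determines the associated
primes of every localization of $M$ and of its completion $\widehat M$. For the
Artinian modules $H^i_{\m}(M)$, associated primes are replaced by the attached
primes of I. G. Macdonald \cite{Mac}, and the expected formulas are
\begin{equation}\label{E:loc}
\Att_{R_{\p}}\big(H^{i-\dim(R/\p)}_{\p R_{\p}}(M_{\p})\big)
=\big\{\q R_{\p}\mid \q\in\Att_RH^i_{\m}(M),\ \q\subseteq\p\big\}
\end{equation}
for $\p\in\Spec(R)$, and
\begin{equation}\label{E:com}
\Att_{\R}H^i_{\m}(M)=\bigcup_{\p\in\Att_RH^i_{\m}(M)}\Ass_{\R}(\R/\p\R).
\end{equation}
Both can fail. R. Y. Sharp \cite[Theorem 3.7]{Sh} obtained \eqref{E:loc} for
quotients of Gorenstein local rings, and Nhan and Quy determined exactly the rings
over which the formulas hold. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[{\cite[Theorem 1.1]{NQ}}]\label{T:1}
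Each of the following conditions implies the other two.
\begin{enumerate}[\rm(i)]
\item The ring $R$ is universally catenary and has Cohen--Macaulay formal fibers.
\item Formula \eqref{E:loc} holds for all finitely generated $M$, all $i\geq0$ and
all $\p\in\Spec(R)$.
\item Formula \eqref{E:com} holds for all finitely generated $M$ and all $i\geq0$.
\end{enumerate}
\end{theorem}

The main difficulty is to show, assuming (i), that each
$\fP\in\Att_{\R}H^i_{\m}(M)$ is minimal over $(\fP\cap R)\R$. In \cite{NQ} this is
done by realizing $\fP$ as an associated prime of
$\widehat M/(x_1,\ldots,x_k)\widehat M$, for parameters $x_j$ taken from cubes of
products of annihilators of local cohomology. Such parameters exist by a dimension
bound from \cite{CNN}. They are controlled by an annihilator theorem of
P. Schenzel \cite{Sch} and a splitting theorem of N. T. Cuong and P. H. Quy, see
\cite[Section 3]{NQ}. Condition (i) is then recovered from a theorem of
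M. T. Dibaei and R. Jafari \cite{DJ} on uniform annihilators. We use none of these
results. We also do not use the weak general shifted localization principle
\cite[11.3.8]{BS}, or the theorem of T. Kawasaki \cite{Kaw} that the rings in (i)
are quotients of Cohen--Macaulay rings.

The new step is the proof of Lemma \ref{L:key}. As in \cite{NQ} we pass to
hypersurface sections. However, we fix $\fP$, let the module vary, and cut by all
powers of an arbitrary nonzerodivisor in $\fP\cap R$, so that no exact sequence
has to split. The remaining steps streamline known ideas. Localizing the dual of
local cohomology is the method of the Gorenstein case, see \cite[11.3.2]{BS}.
Comparison along $R_{\p}\to\R_{\fP}$ is used in \cite{BS1} and \cite{NQ}, and our
Lemma \ref{L:loc} takes the place of \cite[Lemma 2.3]{NQ}. The depth arguments
which start our induction and prove (ii)$\Rightarrow$(i) are essentially those of
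T. D. M. Chau \cite[proof of Theorem 1.1(a)]{Ch}; see also N. T. A. Hang and
L. T. Nhan \cite[Proposition 3.4]{HN}.

Section 2 states the textbook results that we need and draws two consequences from
them. Theorem \ref{T:1} is proved in Section 3.

\section{Preliminaries}

For any module $X$ over a Noetherian ring $S$, put
$$\Att_SX=\{\q\in\Spec(S)\mid \Ann_S(X/\q X)=\q\}.$$
These are the primes that occur as annihilators of quotients of $X$. So for
Artinian $X$ they are the attached primes in the sense of Macdonald, see
\cite[Section 7.2]{BS}.

We write $D_T$ for the Matlis duality functor of a Noetherian local ring $T$. It
is exact and preserves annihilators. The $\R$-module
$H^i_{\m}(M)\cong H^i_{\m\R}(\widehat M)$ is Artinian, so
$$K^i(M):=D_{\R}(H^i_{\m}(M))$$
is finitely generated over $\R$, and $H^i_{\m}(M)\cong D_{\R}(K^i(M))$. Local
cohomology is zero in negative degrees. The depth of a finitely generated module
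over a local ring is the first degree in which its local cohomology is nonzero;
the zero module has infinite depth.

For $\fP\in\Spec(\R)$ and $\p=\fP\cap R$, set $F_{\fP}=\R_{\fP}/\p\R_{\fP}$. As
$\fP$ runs over the primes lying over $\p$, these are the local rings of the formal
fiber at $\p$. Recall that $\dim(\R/\p\R)=\dim(R/\p)$. By flatness, every
associated prime of $\R/\p\R$ lies over $\p$. We use the following standard
results.

\begin{enumerate}[(A)]
\item {\it Local duality} \cite[11.2.6]{BS}. For all $\fP\in\Spec(\R)$ and all $i$,
$$H^{i-\dim(\R/\fP)}_{\fP\R_{\fP}}(\widehat M_{\fP})\cong
D_{\R_{\fP}}\big(K^i(M)_{\fP}\big).$$
To get this form, write $\R$ as a quotient of a regular local ring $G$ of dimension
$n$. Duality over $G$ gives $K^i(M)\cong\Ext^{n-i}_G(\widehat M,G)$. Now apply
duality over the localization of $G$ at the preimage of $\fP$, which has dimension
$n-\dim(\R/\fP)$.

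\item {\it Flat base change} \cite[4.3.2]{BS}, \cite[Theorem 23.3]{Mat}. Let
$\p=\fP\cap R$. The map $R_{\p}\to\R_{\fP}$ is faithfully flat, and
$$H^j_{\p R_{\p}}(M_{\p})\otimes_{R_{\p}}\R_{\fP}\cong
H^j_{\p\R_{\fP}}(\widehat M_{\fP}),\qquad
\depth\widehat M_{\fP}=\depth M_{\p}+\depth F_{\fP}.$$

\item {\it Top local cohomology} \cite[6.1.2, 7.3.2]{BS}. If $\dim M\leq t$, then
$H^i_{\m}(M)=0$ for $i>t$, and $\dim(\R/\fP)=t$ for every
$\fP\in\Att_{\R}H^t_{\m}(M)$.

\item {\it Ratliff's criterion} \cite[Theorems 31.6, 31.7]{Mat}. The ring $R$ is
universally catenary if and only if $\R/\p\R$ is equidimensional for every
$\p\in\Spec(R)$.
\end{enumerate}

The first lemma is the usual duality between attached and associated primes, with
a change of rings included.

\begin{lemma}\label{L:dual}
Let $S\to T$ be a homomorphism of Noetherian rings with $T$ local, and let $K$ be
a finitely generated $T$-module. Then
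$\Att_SD_T(K)=\{\fQ\cap S\mid\fQ\in\Ass_TK\}$.
\end{lemma}

\begin{proof}
Let $\q\in\Spec(S)$ and $N=(0:_K\q)$. Since $D_T(K)/\q D_T(K)\cong D_T(N)$, we have
$\q\in\Att_SD_T(K)$ if and only if $\Ann_SN=\q$. The ideal $\Ann_SN$ contains $\q$,
and its radical is the intersection of the primes $\fQ\cap S$ for $\fQ$ in the
finite set $\Ass_TN=\{\fQ\in\Ass_TK\mid\fQ\cap S\supseteq\q\}$. So it equals $\q$
if and only if one of these primes does.
\end{proof}

Taking $T=\R$, and $S=\R$ or $S=R$, we obtain
\begin{equation}\label{E:ass}
\Att_{\R}H^i_{\m}(M)=\Ass_{\R}K^i(M),\qquad
\Att_RH^i_{\m}(M)=\{\fP\cap R\mid\fP\in\Ass_{\R}K^i(M)\}.
\end{equation}
Next we express condition (i) of Theorem \ref{T:1} by a single equation.

\begin{lemma}\label{L:star}
The ring $R$ is universally catenary with Cohen--Macaulay formal fibers if and only
if every $\fP\in\Spec(\R)$ satisfies
\begin{equation}\label{E:star}
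\depth F_{\fP}+\dim(\R/\fP)=\dim(R/\p),\quad\text{where }\p=\fP\cap R.\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\p\in\Spec(R)$. For $\fP$ lying over $\p$ we have
$$\depth F_{\fP}+\dim(\R/\fP)\leq\dim F_{\fP}+\dim(\R/\fP)
\leq\dim(\R/\p\R)=\dim(R/\p).$$
The first inequality is an equality for all such $\fP$ exactly when the formal
fiber at $\p$ is Cohen--Macaulay. The second is an equality for all such $\fP$
exactly when $\R/\p\R$ is equidimensional, because this ring is catenary and its
minimal primes lie over $\p$. Now apply (D).
\end{proof}

\section{Main results}

The proof rests on two lemmas about the primes $\fP$ of $\R$ with
$\dim(\R/\fP)=\dim(R/\p)$, where $\p=\fP\cap R$. Such a prime is minimal over
$\p\R$. The first lemma is the key one: under \eqref{E:star}, no other prime can be
attached to the local cohomology of a finitely generated $R$-module.

\begin{lemma}\label{L:key}
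Let $\fP\in\Att_{\R}H^i_{\m}(M)$ and $\p=\fP\cap R$. If $\fP$ satisfies
\eqref{E:star}, then $\dim(\R/\fP)=\dim(R/\p)$.
\end{lemma}

\begin{proof}
Put $s=\dim(\R/\fP)$ and $t=\dim(R/\p)$, so that $s\leq t$. Suppose that $s<t$. We
show by induction on $i$ that $\fP\notin\Ass_{\R}K^i(M)$ for {\it every} finitely
generated $R$-module $M$ and every $i$. In view of \eqref{E:ass}, this contradicts
the hypothesis.

Let $i<t$. By (B) and \eqref{E:star} we have
$\depth\widehat M_{\fP}\geq\depth F_{\fP}=t-s>i-s$. Hence $K^i(M)_{\fP}=0$ by (A).

Let $i\geq t$. Put $L=H^0_{\p}(M)$ and $N=M/L$. A power of $\p$ kills $L$, so
$\dim L\leq t$. Since $s<t\leq i$, (C) gives $K^{i+1}(L)=0$ and
$\fP\notin\Ass_{\R}K^i(L)$. We therefore have an exact sequence
$$0\longrightarrow K^i(N)\longrightarrow K^i(M)\longrightarrow K^i(L),$$
and it remains to show that $\fP\notin\Ass_{\R}K^i(N)$. As $H^0_{\p}(N)=0$, some
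$x\in\p$ is a nonzerodivisor on $N$. For each $n\geq1$, multiplication by $x^n$ on
$N$ gives an exact sequence
$$K^i(N)_{\fP}\xrightarrow{\ x^n\ }K^i(N)_{\fP}\longrightarrow
K^{i-1}(N/x^nN)_{\fP}.$$
Let $u\in K^i(N)_{\fP}$ be killed by $\fP$. By induction, no nonzero element of the
last module is killed by $\fP$, so $u$ maps to zero. Thus
$u\in\bigcap_{n\geq 1}x^nK^i(N)_{\fP}$. Since $x\in\fP$, Krull's intersection
theorem gives $u=0$, as required.
\end{proof}

The second lemma needs no assumption on $R$.

\begin{lemma}\label{L:loc}
Let $\fP\in\Spec(\R)$ and $\p=\fP\cap R$. If $\dim(\R/\fP)=\dim(R/\p)=t$, then
$$\Att_{R_{\p}}\big(H^{i-t}_{\p R_{\p}}(M_{\p})\big)=
\big\{(\fQ\cap R)R_{\p}\mid\fQ\in\Att_{\R}H^i_{\m}(M),\ \fQ\subseteq\fP\big\}.$$
\end{lemma}

\begin{proof}
Put $S=R_{\p}$, $T=\R_{\fP}$ and $X=H^{i-t}_{\p S}(M_{\p})$. The radical of $\p T$
is $\fP T$, so (B) and (A) give
$$X\otimes_ST\cong H^{i-t}_{\fP T}(\widehat M_{\fP})\cong
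D_T\big(K^i(M)_{\fP}\big).$$
By faithful flatness, $X/\q X$ and $(X/\q X)\otimes_ST$ have the same annihilator
in $S$ for each $\q\in\Spec(S)$. Hence
$\Att_SX=\Att_S(X\otimes_ST)=\Att_SD_T(K^i(M)_{\fP})$. The result follows from
Lemma \ref{L:dual} and \eqref{E:ass}, since associated primes localize.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{T:1}]
In the first two implications we fix $M$ and $i$, and write $H=H^i_{\m}(M)$.

\smallskip
(i)$\Rightarrow$(iii). By Lemma \ref{L:star}, every prime of $\R$ satisfies
\eqref{E:star}. Let $\fP\in\Att_{\R}H$ and $\p=\fP\cap R$. Then $\p\in\Att_RH$ by
\eqref{E:ass}, and $\fP$ is minimal over $\p\R$ by Lemma \ref{L:key}. This proves
the inclusion $\subseteq$ in \eqref{E:com}.

Conversely, let $\p\in\Att_RH$ and $\fP\in\Ass_{\R}(\R/\p\R)$, and put
$t=\dim(R/\p)$. Then $\fP$ lies over $\p$ and $\depth F_{\fP}=0$, so
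$\dim(\R/\fP)=t$ by \eqref{E:star}. By \eqref{E:ass} some $\fP'\in\Att_{\R}H$ lies
over $\p$, and $\dim(\R/\fP')=t$ by Lemma \ref{L:key}. Lemma \ref{L:loc} for $\fP'$
shows that $\p R_{\p}$ is attached to $H^{i-t}_{\p R_{\p}}(M_{\p})$. The same lemma
for $\fP$ then gives $\fQ\in\Att_{\R}H$ with $\fQ\subseteq\fP$ and
$\fQ\cap R=\p$. As $\fP$ is minimal over $\p\R$, we get $\fP=\fQ\in\Att_{\R}H$.

\smallskip
(iii)$\Rightarrow$(ii). Given $\p\in\Spec(R)$, choose a minimal prime $\fP$ of
$\p\R$ with $\dim(\R/\fP)=\dim(R/\p)$. It lies over $\p$, so by Lemma \ref{L:loc}
it suffices to show that
$$\{\fQ\cap R\mid\fQ\in\Att_{\R}H,\ \fQ\subseteq\fP\}
=\{\q\in\Att_RH\mid\q\subseteq\p\}.$$
The inclusion $\subseteq$ follows from \eqref{E:ass}. If $\q$ belongs to the right
hand side, then $\fP$ contains $\q\R$, and hence contains a minimal prime $\fQ$ of
$\q\R$. We have $\fQ\cap R=\q$, and $\fQ\in\Att_{\R}H$ by \eqref{E:com}.

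\smallskip
(ii)$\Rightarrow$(i). Let $\fP\in\Spec(\R)$ and $\p=\fP\cap R$, and put
$i=\depth F_{\fP}+\dim(\R/\fP)$. For $M=R/\p$ we have $\widehat M_{\fP}=F_{\fP}$,
so $K^i(R/\p)_{\fP}\neq0$ by (A). Thus $\fP$ contains some
$\fQ\in\Ass_{\R}K^i(R/\p)$. Since $\p$ kills $K^i(R/\p)$, we have $\fQ\cap R=\p$,
and so $\p\in\Att_RH^i_{\m}(R/\p)$ by \eqref{E:ass}. Now \eqref{E:loc} implies that
$$H^{i-\dim(R/\p)}_{\p R_{\p}}(R_{\p}/\p R_{\p})\neq0.$$
The residue field has local cohomology only in degree zero, so $i=\dim(R/\p)$. This
is \eqref{E:star}, and (i) follows from Lemma \ref{L:star}.
\end{proof}

\begin{remark}
The argument also applies to a single module $H=H^i_{\m}(M)$ over an arbitrary
Noetherian local ring. The proof of \eqref{E:com} uses \eqref{E:star} only at primes
lying over members of $\Att_RH$, and \eqref{E:loc} is deduced from \eqref{E:com}
for the same $H$. The proof of Lemma \ref{L:star} treats one prime of $R$ at a
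time. Hence $H$ satisfies \eqref{E:com}, and \eqref{E:loc} for every $\p$, provided
that for each of the finitely many $\q\in\Att_RH$ the ring $\R/\q\R$ is
equidimensional and the formal fiber at $\q$ is Cohen--Macaulay.
\end{remark}

\begin{thebibliography}{CNN}

\bibitem[BS]{BS} M. Brodmann and R. Y. Sharp, {\it Local cohomology: an algebraic
introduction with geometric applications}, Cambridge University Press, 1998.

\bibitem[BS1]{BS1} M. Brodmann and R. Y. Sharp, On the dimension and multiplicity
of local cohomology modules, {\it Nagoya Math. J.} {\bf 167} (2002), 217--233.

\bibitem[Ch]{Ch} T. D. M. Chau, Cohen--Macaulayness of formal fibers and dimension
of local cohomology modules, arXiv:2605.08579.

\bibitem[CNN]{CNN} N. T. Cuong, L. T. Nhan and N. T. K. Nga, On pseudo supports and
non-Cohen--Macaulay locus of finitely generated modules, {\it J. Algebra}
{\bf 323} (2010), 3029--3038.

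\bibitem[DJ]{DJ} M. T. Dibaei and R. Jafari, Cohen--Macaulay loci of modules,
{\it Comm. Algebra} {\bf 39} (2011), 3681--3697; arXiv:1007.2508.

\bibitem[HN]{HN} N. T. A. Hang and L. T. Nhan, Annihilator of local cohomology
modules under localization and completion, arXiv:2412.06280.

\bibitem[Kaw]{Kaw} T. Kawasaki, On arithmetic Macaulayfication of Noetherian rings,
{\it Trans. Amer. Math. Soc.} {\bf 354} (2002), 123--149.

\bibitem[Mac]{Mac} I. G. Macdonald, Secondary representation of modules over a
commutative ring, {\it Symposia Mathematica} {\bf 11} (1973), 23--43.

\bibitem[Mat]{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[NQ]{NQ} L. T. Nhan and P. H. Quy, Attached primes of local cohomology
modules under localization and completion, {\it J. Algebra} {\bf 420} (2014),
475--485. Numbering as in arXiv:1404.0111.

\bibitem[Sch]{Sch} P. Schenzel, {\it Dualisierende Komplexe in der lokalen Algebra
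und Buchsbaum-Ringe}, Lecture Notes in Mathematics 907, Springer, 1982.

\bibitem[Sh]{Sh} R. Y. Sharp, Some results on the vanishing of local cohomology
modules, {\it Proc. London Math. Soc.} {\bf 30} (1975), 177--195.

\end{thebibliography}

\end{document}
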